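# THE PALEY–WIENER EXPANSION FOR FRACTIONAL BROWNIAN MOTION FROM A SINGLE CONTOUR INTEGRAL

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Paley–Wiener expansion of the fractional Brownian motion (fBm), due to Dzhaparidze and van Zanten. The covariance of the series is found by one application of the residue theorem, to a primitive of the spectral integrand divided by the square of a Bessel function. The argument covers all Hurst indices at once. We also recover the optimal rate of uniform convergence, and the orthonormal basis and reproducing kernel of the frequency domain.

**1. Introduction.** Fix $H\in(0,1)$ and $T>0$. A real- or complex-valued fBm on $[0,T]$ with Hurst index $H$ is a centered Gaussian process $X$ with continuous paths and

$$\mathbb EX_s\overline{X_t}=\tfrac12\bigl(s^{2H}+t^{2H}-|s-t|^{2H}\bigr).$$

Put $e_t(z)=(e^{izt}-1)/iz$, with $e_t(0)=t$. The classical spectral representation [e.g., Samorodnitsky and Taqqu (1994), Section 7.2] is the identity

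$$\tfrac12\bigl(s^{2H}+t^{2H}-|s-t|^{2H}\bigr)=\int_{\mathbb R}e_s\overline{e_t}\,d\mu,\tag{1.1}$$

where $\mu(dx)=c_H|x|^{1-2H}dx$ and $c_H=\sin(\pi H)\Gamma(1+2H)/2\pi$.

Dzhaparidze and van Zanten (2005a) proved that the fBm can be expanded as

$$\sum_{n\in\mathbb Z}\frac{e^{2i\omega_nt/T}-1}{2i\omega_n/T}\,Z_n,\qquad t\in[0,T],$$

where the $\omega_n$ are the real zeros of the Bessel function $J_{1-H}$ and the $Z_n$ are independent Gaussian variables with explicit variances. For $H=1/2$ this is the series of Paley and Wiener (1934). Their proof starts from the fundamental martingale and the moving average representation. It constructs a Fourier-type isometry and a reproducing kernel, derives Krein's differential equations and a Christoffel–Darboux formula, and then proves that a system of kernel functions is complete. Later derivations rest on Krein's theory of vibrating strings [Dzhaparidze, van Zanten and Zareba (2005)] or on the sampling formula for de Branges spaces [Dzhaparidze (2025)].

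The proof given here uses none of this theory. One has to show that the integral in (1.1) equals a weighted sum over the Bessel zeros. Take $T=2$. Let $u(z)=\sqrt{\pi z/2}\,J_{1-H}(z)$, and let $F$ be the primitive of the even part of the integrand in (1.1), the density of $\mu$ included. We integrate $F/u^2$ around a large square. Since $u''$ vanishes wherever $u$ does, the residues are $F'(\omega_n)/u'(\omega_n)^2$, and these are the terms of the sum. On the contour, $F$ may be replaced by its limit at $+\infty$ and $u$ by a cosine, and this produces the integral.

The resulting quadrature formula is itself known. Formulas of this type are due to Frappier and Olivier (1993) and, under weaker growth conditions, to Grozev and Rahman (1995). A version with a node at the origin, like ours, appears in Ogata and Sugihara (1996). Ogata (2005) treats such formulas by contour integration, with kernels built from a different Hankel function in each half-plane. The device of summing a series by integrating a primitive against $1/\sin^2$ goes back to Lindelöf (1905); see Milovanović (2014). Residues of entire functions divided by a squared Bessel function were used by Durán, Pérez and Varona (2022) to obtain differential equations for Bessel series, which they then solve by further identities. Our contribution is to combine Lindelöf's device with the Bessel equation, so that the sum and the spectral integral come out of the same contour integral. No second solution of the Bessel equation is needed, and no integral of Bessel functions has to be evaluated. To our knowledge this route to the expansion is new. None of the results mentioned in this paragraph is used below.

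Section 2 lists the textbook facts that we need. The contour integral is computed in Section 3, and the expansion with its rate of convergence follows in Section 4. Section 5 is not needed for the expansion. It shows that the orthonormal basis and the reproducing kernel, from which the expansion was first deduced, follow from the same formula.

**2. Auxiliary facts and notation.** Throughout, $\nu=1-H$ and powers have their principal values. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that does not depend on the running variables.

The function $z^{-\nu}J_\nu(z)$ is even and entire, its value at $0$ is $1/(2^\nu\Gamma(\nu+1))$, and its zeros are real and simple [Watson (1944), Sections 3.1, 15.21 and 15.25]. We denote the positive zeros by $\omega_1<\omega_2<\cdots$ and put $\omega_0=0$, $\omega_{-n}=-\omega_n$. In terms of

$$u(z)=\sqrt{\pi z/2}\,J_\nu(z),$$

the Bessel equation reads

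$$u''(z)=\Bigl(\frac{\nu^2-1/4}{z^2}-1\Bigr)u(z).\tag{2.1}$$

For each fixed real order $\alpha$ we have

$$\sqrt{\pi z/2}\,J_\alpha(z)=\cos\Bigl(z-\frac{\pi\alpha}2-\frac\pi4\Bigr)+O\Bigl(\frac{e^{|\Im z|}}{|z|}\Bigr),\qquad \Re z\ge0,\ |z|\ge1\tag{2.2}$$

[Watson (1944), Section 7.21]. The recurrence $(z^\nu J_\nu)'=z^\nu J_{\nu-1}$ gives $u'(\omega_n)^2=(\pi\omega_n/2)J_{-H}^2(\omega_n)$ for $n\ge1$. Standard consequences of (2.2) are that $\omega_n\sim n\pi$ and $u'(\omega_n)^2\to1$ as $n\to\infty$.

The variances in the expansion are given by

$$\sigma_0^{-2}=V_T,\qquad \sigma_{\pm n}^{-2}=2\nu\,\Gamma^2(\nu)\Bigl(\frac{\omega_n}2\Bigr)^{2H}J_{-H}^2(\omega_n)\,V_T,\quad n\ge1,\tag{2.3}$$

where

$$V_T=\frac{\sqrt\pi\,(T/2)^{2\nu}}{2H\,\Gamma(H+1/2)\Gamma(\nu+1)}.$$

These are the constants of Dzhaparidze and van Zanten (2005a), formula (7.2). By the reflection and duplication formulas for the gamma function, $c_H=2H\Gamma(H+1/2)/(4^\nu\sqrt\pi\,\Gamma(\nu))$. So for $T=2$ the definition (2.3) becomes

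$$\sigma_0^2=c_H4^\nu\Gamma(\nu)\Gamma(\nu+1),\qquad \sigma_{\pm n}^2=\frac{\pi c_H\,\omega_n^{2\nu-1}}{u'(\omega_n)^2}\sim \pi c_H(n\pi)^{1-2H}.\tag{2.4}$$

**3. The quadrature formula.** In this section $T=2$. The following theorem is the main step of the proof.

THEOREM 3.1. *Let $f$ be an entire function such that, for some $\delta>0$,*

$$|f(z)|\lesssim(1+|z|)^{-2\nu-\delta}e^{2|\Im z|},\qquad z\in\mathbb C.\tag{3.1}$$

*Then*

$$\int_{\mathbb R}f\,d\mu=\sum_{n\in\mathbb Z}\sigma_n^2f(\omega_n).$$

PROOF. Both sides converge absolutely, by (3.1) and (2.4), and both vanish for odd $f$. We may therefore assume that $f$ is even. For $z\notin(-\infty,0]$, define

$$F(z)=c_H\int_0^zf(\zeta)\zeta^{2\nu-1}d\zeta=c_Hz^{2\nu}\int_0^1f(rz)r^{2\nu-1}dr,\qquad \Phi(z)=\frac{F(z)}{u(z)^2}.$$

Both $z^{-2\nu}F(z)$ and $z^{-2\nu-1}u(z)^2$ are even entire functions. Hence $\Phi$ extends to an odd meromorphic function on $\mathbb C$, with poles only at the points $\omega_n$.

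We first compute the residues. For $n\ge1$ we have $u''(\omega_n)=0$ by (2.1), so that

$$u(z)^2=u'(\omega_n)^2(z-\omega_n)^2\bigl(1+O((z-\omega_n)^2)\bigr).$$

The residue of $\Phi$ at $\omega_n$ is thus $F'(\omega_n)/u'(\omega_n)^2$. Since $\Phi$ is odd, the residue at $-\omega_n$ is the same. At the origin, the leading coefficients of $F$ and $u^2$ give the residue $c_H4^\nu\Gamma^2(\nu+1)f(0)/\pi\nu$. In view of (2.4), the residue at $\omega_n$ equals $\sigma_n^2f(\omega_n)/\pi$ for every $n\in\mathbb Z$.

Now let $R=\pi\nu/2+\pi/4+k\pi$, with $k$ a large integer, and consider the square with vertices $\pm R$, $\pm iR$. Its right half $\gamma$ is parametrized by

$$z=R+\zeta,\qquad \zeta=iy-|y|,\qquad -R\le y\le R.$$

On $\gamma$ we have $R/\sqrt2\le|z|\le R$, so (2.2) gives $u(z)=(-1)^k\cos\zeta+O(e^{|y|}/R)$. Moreover, $|\cos\zeta|^2=\cos^2y+\sinh^2y\gtrsim e^{2|y|}$. It follows that, for large $k$,

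$$|u(z)|^{-2}\lesssim e^{-2|y|},\qquad z\in\gamma.\tag{3.2}$$

By (3.1), $|F'(z)|\lesssim R^{-1-\delta}e^{2|y|}$ on $\gamma$. Integrating this along $\gamma$, starting from $R$, we obtain

$$|F(z)-F(R)|\lesssim R^{-1-\delta}e^{2|y|},\qquad z\in\gamma.\tag{3.3}$$

As $\Phi$ is odd, the two halves of the square contribute equally to its integral. The residue theorem, together with (3.2) and (3.3), therefore yields

$$i\sum_{|\omega_n|<R}\sigma_n^2f(\omega_n)=\int_\gamma\frac{F(z)}{u(z)^2}\,dz=F(R)\int_\gamma\frac{dz}{u(z)^2}+O(R^{-\delta}).$$

Let $k\to\infty$. Then $F(R)\to\frac12\int f\,d\mu$. By (3.2) and dominated convergence,

$$\int_\gamma\frac{dz}{u(z)^2}\to\int_{y=-\infty}^{y=\infty}\frac{d\zeta}{\cos^2\zeta}=\Bigl[\tan\zeta\Bigr]_{y=-\infty}^{y=\infty}=2i,$$

and the theorem follows. □

**4. Paley–Wiener expansion.** Theorem 3.1 will identify the covariance of the series. For its convergence we use a moment estimate on dyadic blocks, a standard method for random trigonometric series [cf. Kahane (1985) and, for the fBm, Dzhaparidze and van Zanten (2005b)]. We write $\|\cdot\|_\infty$ for the supremum norm on $[0,2]$.

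LEMMA 4.1. *Let $\xi_1,\xi_2,\ldots$ be independent, centered, real or complex Gaussian variables with $\mathbb E|\xi_n|^2=1$. Suppose that $g_n\in C^1[0,2]$ satisfy $g_n(0)=0$, $\|g_n\|_\infty\lesssim n^{-1/2-H}$ and $\|g_n'\|_\infty\lesssim n^{1/2-H}$. Then $\sum g_n\xi_n$ converges uniformly with probability one, and*

$$\mathbb E\Bigl\|\sum_{n>N}g_n\xi_n\Bigr\|_\infty\lesssim N^{-H}\sqrt{\log N},\qquad N\ge2.$$

PROOF. For $N<M\le2N$, put $D_M=\sum_{N<n\le M}g_n\xi_n$, and let $\Delta_N=\max_{N<M\le2N}\|D_M\|_\infty$. The Gaussian variables $D_M(t)$ and $D_M'(t)$ have variances $\lesssim N^{-2H}$ and $\lesssim N^{2-2H}$. For $p\ge2$, their $L^p$-norms are therefore at most $C\sqrt p\,N^{-H}$ and $C\sqrt p\,N^{1-H}$, with $C$ independent of $p$. Since $D_M(0)=0$, Hölder's inequality gives

$$\mathbb E\|D_M\|_\infty^p\le p\int_0^2\mathbb E\bigl(|D_M(t)|^{p-1}|D_M'(t)|\bigr)dt\le2pN\bigl(C\sqrt p\,N^{-H}\bigr)^p.$$

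Summing over the $N$ values of $M$ and taking $p=2+\log N$, we find

$$\mathbb E\Delta_N\le(2pN^2)^{1/p}C\sqrt p\,N^{-H}\lesssim N^{-H}\sqrt{\log N}.$$

In particular, $\sum_k\Delta_{2^k}<\infty$ almost surely, so the partial sums form a uniform Cauchy sequence. The norm of the remainder after $N$ terms is at most $\sum_{k\ge0}\Delta_{2^kN}$, whose expectation is $\lesssim N^{-H}\sqrt{\log N}$. □

We arrive at Theorems 8.1 and 8.3 of Dzhaparidze and van Zanten (2005a).

THEOREM 4.2. *Let $H\in(0,1)$ and $T>0$. Let $Z_n$, $n\in\mathbb Z$, be independent, centered, complex Gaussian variables with $\mathbb E|Z_n|^2=\sigma_n^2$, as defined in (2.3). Then the series*

$$X_t=\sum_{n\in\mathbb Z}\frac{e^{2i\omega_nt/T}-1}{2i\omega_n/T}\,Z_n,$$

*in which the term with $n=0$ is $tZ_0$, converges uniformly on $[0,T]$ with probability one, and $X$ is a complex-valued fBm with Hurst index $H$. Moreover, for $N\ge2$,*

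$$\mathbb E\sup_{t\in[0,T]}\Bigl|\sum_{|n|>N}\frac{e^{2i\omega_nt/T}-1}{2i\omega_n/T}\,Z_n\Bigr|\lesssim N^{-H}\sqrt{\log N}.$$

PROOF. Since $\sigma_n$ is proportional to $T^{H-1}$, the series for horizon $T$ at time $t$ is $(T/2)^H$ times a series for horizon $2$ at time $2t/T$. By the homogeneity of the fBm covariance, it suffices to treat $T=2$. In that case $X_t=\sum e_t(\omega_n)Z_n$.

By (2.4), Lemma 4.1 applies to $g_n(t)=\sigma_ne_t(\pm\omega_n)$, for either sign. This proves the uniform convergence and the rate. The series also converges in mean square for each $t$. So $X$ is a continuous, centered Gaussian process with

$$\mathbb EX_s\overline{X_t}=\sum_{n\in\mathbb Z}\sigma_n^2f(\omega_n),\qquad f(z)=e_s(z)e_t(-z).$$

For $s,t\in[0,2]$ we have $|f(z)|\lesssim(1+|z|)^{-2}e^{2|\Im z|}$, because in each of the upper and lower half-planes one of the exponentials $e^{izs}$, $e^{-izt}$ is bounded by $1$. Thus (3.1) holds with $\delta=2H$. By Theorem 3.1 the sum equals $\int e_s\overline{e_t}\,d\mu$, which by (1.1) is the covariance of the fBm. □

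By a theorem of Kühn and Linde (2002), no series expansion of the fBm has a better rate than $N^{-H}\sqrt{\log N}$. The real-valued form of the expansion requires no further work.

COROLLARY 4.3. *Let $Y_0$ and $Y_n,Y_n'$, $n\ge1$, be independent, centered, real Gaussian variables with $\mathbb EY_0^2=\sigma_0^2$ and $\mathbb EY_n^2=\mathbb E(Y_n')^2=\sigma_n^2/2$. Then*

$$tY_0+\sum_{n\ge1}\frac{\sin(2\omega_nt/T)}{\omega_n/T}\,Y_n+\sum_{n\ge1}\frac{\cos(2\omega_nt/T)-1}{\omega_n/T}\,Y_n'$$

*converges uniformly on $[0,T]$ with probability one, at the same rate, to a real-valued fBm.*

PROOF. Take $T=2$ again. The coefficients of $Y_n$ and $Y_n'$ are $2\Re e_t(\omega_n)$ and $-2\Im e_t(\omega_n)$, so Lemma 4.1 applies. Together, these two terms contribute $2\sigma_n^2\Re\bigl(e_s(\omega_n)\overline{e_t(\omega_n)}\bigr)$ to the covariance. This is the contribution of the indices $n$ and $-n$ in the preceding proof. □

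**5. Orthonormal basis and reproducing kernel.** Let $\mathcal L_T$ be the closed linear span of $\{e_t:t\in[0,T]\}$ in $L^2(\mu)$. We now deduce from Theorem 3.1 the description of this space in Theorems 4.1 and 7.2 and Corollary 6.2 of Dzhaparidze and van Zanten (2005a). The map $\psi\mapsto(T/2)^\nu\psi(T\,\cdot/2)$ is unitary from $\mathcal L_2$ onto $\mathcal L_T$, so we keep $T=2$.

Write $y=\Im z$. Let $\mathcal E$ be the class of entire functions $\psi$ such that, for some $\beta>\nu$,

$$|\psi(z)|\lesssim(1+|z|)^{-\beta}e^{|y|-y}.$$

It contains $e_t$ for all $t\in[0,2]$. For $\psi,\chi\in\mathcal E$, the function $\psi(z)\overline{\chi(\bar z)}$ satisfies (3.1), whence

$$\langle\psi,\chi\rangle_\mu=\sum_{n\in\mathbb Z}\sigma_n^2\psi(\omega_n)\overline{\chi(\omega_n)}.\tag{5.1}$$

We use the Paley–Wiener theorem in the following form [Hörmander (1983), Theorem 7.3.1]. An entire function is $O((1+|z|)^{-m}e^{|y|-y})$ for every $m$ if and only if it equals $\hat g(z)=\int g(t)e^{izt}dt$ for some $g\in C^\infty(\mathbb R)$ supported in $[0,2]$.

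LEMMA 5.1. *The class $\mathcal E$ is a dense subspace of $\mathcal L_2$.*

PROOF. Only the inclusion $\mathcal E\subseteq\mathcal L_2$ needs proof. Fix a smooth function $\rho$ supported in $[0,2]$ with integral $1$. For $\psi\in\mathcal E$ and $1/2<r<1$, the function $\psi(rz)\hat\rho((1-r)z)$ is of the form $\hat g$, by the theorem just quoted. Integration by parts gives $\hat g=-\int_0^2g'(t)e_t\,dt$. This belongs to $\mathcal L_2$, since $t\mapsto e_t$ is continuous in $L^2(\mu)$. As $r\uparrow1$, these functions converge to $\psi$ in $L^2(\mu)$ by dominated convergence. □

Introduce the entire functions

$$A(z)=\Gamma(\nu)(z/2)^HJ_{-H}(z),\qquad B(z)=\Gamma(\nu)(z/2)^HJ_\nu(z),$$

which are real on $\mathbb R$, and the kernel

$$S(w,z)=2\nu V_2\,e^{i(z-\bar w)}\,\frac{A(\bar w)B(z)-B(\bar w)A(z)}{z-\bar w}.$$

Clearly $S(z,w)=\overline{S(w,z)}$. By (2.2) and parity, $|A(z)|+|B(z)|\lesssim(1+|z|)^{H-1/2}e^{|y|}$. So $S(w,\cdot)\in\mathcal E$ with $\beta=\nu+1/2$, and the bound is locally uniform in $w$. We have $B(\omega_n)=0$ for all $n$, $B'(\omega_n)=A(\omega_n)$ for $n\ne0$, and $A(0)B'(0)=1/(2\nu)$. Comparison with (2.3) shows that

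$$S(\omega_n,\omega_n)=\sigma_n^{-2},\qquad S(\omega_n,\omega_m)=0\quad\text{for }m\ne n.\tag{5.2}$$

THEOREM 5.2. *The functions $\psi_n=\sigma_nS(\omega_n,\cdot)$, $n\in\mathbb Z$, form an orthonormal basis of $\mathcal L_2$. Every $\psi\in\mathcal L_2$ has an entire version, and this version satisfies*

$$\psi(w)=\langle\psi,S(w,\cdot)\rangle_\mu,\qquad \psi=\sum_{n\in\mathbb Z}\sigma_n\psi(\omega_n)\psi_n.$$

*The series converges in $L^2(\mu)$ and locally uniformly on $\mathbb C$.*

PROOF. By (5.1) and (5.2), $\langle\psi,\psi_n\rangle_\mu=\sigma_n\psi(\omega_n)$ for $\psi\in\mathcal E$. Hence the $\psi_n$ are orthonormal, and (5.1) is Parseval's identity on $\mathcal E$. By Lemma 5.1, they form a basis of $\mathcal L_2$.

Taking $\psi=S(w,\cdot)$, we find $\langle\psi_n,S(w,\cdot)\rangle_\mu=\sigma_n\overline{S(w,\omega_n)}=\psi_n(w)$. So the reproducing formula holds for finite linear combinations of the $\psi_n$. Since $\|S(w,\cdot)\|_\mu$ is locally bounded, the partial sums of the expansion of any $\psi\in\mathcal L_2$ converge locally uniformly to $w\mapsto\langle\psi,S(w,\cdot)\rangle_\mu$. This function is therefore an entire version of $\psi$. The choice $w=\omega_n$ identifies the coefficients. □

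For general $T$, the reproducing kernel is $S_T(w,z)=(T/2)^{2\nu}S(Tw/2,Tz/2)$. To match it with the original definition, put $\varphi(2z)=e^{iz}(A(z)+iB(z))$. The Bessel recurrences $A'=-B$ and $(z^{2\nu-1}B)'=z^{2\nu-1}A$ give, for real $w$ and $z$,

$$\frac{d}{da}\Bigl[a^{2\nu-1}\bigl(A(aw)B(az)-B(aw)A(az)\bigr)\Bigr]=(z-w)\,a^{2\nu-1}\bigl(A(aw)A(az)+B(aw)B(az)\bigr).$$

With $a=T/2$, this yields $\partial_TS_T(w,z)=\overline{\varphi(Tw)}\varphi(Tz)\,dV_T/dT$. Since $S_T(w,z)\to0$ as $T\to0$, we conclude that

$$S_T(w,z)=\int_0^T\overline{\varphi(tw)}\varphi(tz)\,dV_t,$$

which is how Dzhaparidze and van Zanten (2005a) define the kernel.
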